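\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,hyperref}
\setlist[enumerate,1]{label=(\roman*),font=\normalfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\renewcommand{\thepart}{\Roman{part}}

\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\bP}{\mathbf P}
\newcommand{\bK}{\mathbf K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\Sfr}{\mathcal S^{\mathrm{fr}}}
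\newcommand{\IRS}{\operatorname{IRS}}
\newcommand{\SW}{\mathit{SW}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}

\title[The simplex of stable weak equivalence classes]{The simplex of stable weak equivalence classes\\ for free groups, surface groups and products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The stable weak equivalence classes of measure-preserving actions of a countable group form a Choquet simplex, and Bowen and Tucker-Drob asked for its affine homeomorphism type. We determine it for non-abelian free groups of finite rank and for closed orientable surface groups of genus at least two. The answer is the same for all these groups: a Poulsen simplex, together with a sequence of isolated extreme points that accumulate on a proper Poulsen face.

We also study the face formed by the free actions. We prove that it is the Poulsen simplex for every non-amenable group that splits over an amenable subgroup, that it is neither Bauer nor Poulsen for a product of two non-abelian free groups, and that it can be Bauer for a non-amenable group without property~(T).
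\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part*{Introduction}

A probability measure-preserving action of a countable group $\Gamma$ can be probed by coloring the space with finitely many colors and recording the statistics of the patterns seen along orbits. Two actions are \emph{weakly equivalent}, in the sense of Kechris, if they produce the same statistics up to arbitrarily small errors. They are \emph{stably weakly equivalent} if this holds after taking convex combinations of statistics.

The stable weak equivalence classes form a compact convex set $\cS(\Gamma)$, in which convex combinations correspond to disjoint unions of actions. Bowen and Tucker-Drob \cite{BT} proved that it is a Choquet simplex. The classes of essentially free actions form a closed face $\Sfr(\Gamma)$. This paper is about the shape of these two simplices.

\section*{Background and motivation}

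The introduction of \cite{BT} poses the problem of identifying $\cS(\Gamma)$ up to affine homeomorphism. Tucker-Drob asked, more specifically, when one obtains the \emph{Poulsen simplex}, the unique non-trivial metrizable simplex with dense extreme points (see the acknowledgments of \cite{Bu}).

Three results were available. If $\Gamma$ is amenable, then $\cS(\Gamma)$ is the simplex $\IRS(\Gamma)$ of invariant random subgroups, and $\Sfr(\Gamma)$ is a point \cite{T,Bu}. If $\Gamma$ has property~(T), then $\cS(\Gamma)$ is a \emph{Bauer simplex}, that is, its extreme points form a closed set \cite{BT}. Finally, Burton \cite{Bu} proved that $\Sfr(\Gamma)$ is Poulsen for non-abelian free groups. (The assertion about free groups in the abstract of \cite{BT} refers to this face, as its introduction explains.) As far as we know, the whole simplex $\cS(\Gamma)$ had not been identified for any non-amenable group.

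These results resemble the theorem of Glasner and Weiss \cite{GW}, by which the simplex of shift-invariant measures is Bauer if $\Gamma$ has property~(T) and Poulsen if it does not. We will see that no such dichotomy holds for $\Sfr(\Gamma)$.

\section*{Summary of the main results}

\subsection*{Free groups and surface groups}

By a \emph{surface group} we mean the fundamental group of a closed orientable surface of genus at least $2$. In Definition~\ref{df:K} we describe an explicit convex set $\bK$. It is obtained from the Poulsen simplex by adding a sequence of isolated extreme points, whose accumulation points form a proper face that is itself Poulsen. Our main result (Theorems \ref{th:free} and \ref{th:surface}) answers the question of Bowen and Tucker-Drob for two families of groups.

\begin{theorem*}
Let $\Gamma$ be a non-abelian free group of finite rank or a surface group. Then $\cS(\Gamma)$ is affinely homeomorphic to $\bK$.
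\end{theorem*}

The proof uses small surgeries on actions and, for surface groups, the flexible stability theorem of Lazarovich, Levit and Minsky \cite{LLM}. The fact that the face is proper comes from the refutation of the Aldous--Lyons conjecture \cite{BCLV,BCV}.

\subsection*{Free actions}

For finitely generated groups, the whole simplex is never Poulsen, for an elementary reason (Proposition~\ref{p:never}). The substance of Tucker-Drob's question therefore concerns $\Sfr(\Gamma)$. We extend Burton's theorem as follows (Theorem~\ref{th:tree}).

\begin{theorem*}
Suppose that a non-amenable group $\Gamma$ acts on a tree with unbounded orbits and amenable edge stabilizers. Then $\Sfr(\Gamma)$ is the Poulsen simplex.
\end{theorem*}

This applies to surface groups, finitely generated groups with infinitely many ends, non-solvable Baumslag--Solitar groups, and $\mathrm{SL}_2(\Z)\ltimes\Z^2$. In the other direction, we find a quadratic inequality satisfied by all ergodic actions of a direct product. It yields the first part of the following (Theorems \ref{th:product} and \ref{th:bauer}).

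\begin{theorem*}\
\begin{enumerate}
\item If $\Lambda_1$ and $\Lambda_2$ contain non-abelian free subgroups, then $\Sfr(\Lambda_1\times\Lambda_2)$ is not Poulsen. The simplex $\Sfr(\FF_2\times\FF_2)$ is neither Bauer nor Poulsen.
\item If $\Lambda$ has property (T), then $\cS(\Lambda\times\Z)$ and $\Sfr(\Lambda\times\Z)$ are Bauer.
\end{enumerate}
\end{theorem*}

We do not characterize all the groups for which $\Sfr(\Gamma)$ is Poulsen; see Question~\ref{q:3mfd}.

\part{Simplices and classes}

\section{Preliminaries about simplices}

All our simplices are metrizable. A closed face of a simplex is again a simplex. We will use the following theorem of Lindenstrauss, Olsen and Sternfeld \cite{LOS}.

\begin{fact}\label{f:LOS}
Any two Poulsen simplices are affinely homeomorphic. Moreover, every affine homeomorphism between proper closed faces of two Poulsen simplices extends to an affine homeomorphism between the simplices.
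\end{fact}

\begin{defn}\label{df:K}
Let $\bP$ be the Poulsen simplex, let $\bP_0$ be a proper closed face of $\bP$ that is Poulsen, and let $(f_n)$ be a dense sequence in $\bP_0$. We define $\bK\subseteq\bP\times[0,1]^\N$ by
\[
\bK=\Bigl\{\Bigl(\bigl(1-\textstyle\sum_n t_n\bigr)q+\sum_n t_nf_n,\ (t_n)_n\Bigr): q\in\bP,\ t_n\ge0,\ \sum_n t_n\le1\Bigr\}.
\]
\end{defn}

Such a face exists, because every metrizable simplex is a proper closed face of $\bP$ \cite{LOS}. The next proposition holds for any choice of $\bP_0$ and $(f_n)$. Together with Theorem~\ref{th:free}, it shows that these choices do not matter.

\begin{prop}\label{p:recognition}
Let $K$ be a metrizable compact convex set, let $e_n\in K$, and let $t_n\colon K\to[0,1]$ be continuous affine functions with $t_n(e_m)=\delta_{nm}$ and $\sum_nt_n\le1$. Put $P=\bigcap_n t_n^{-1}(0)$, and suppose that:
\begin{enumerate}
\item every $x\in K$ is equal to $(1-\sum_nt_n(x))q+\sum_nt_n(x)e_n$ for some $q\in P$;
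\item $P$ is a Poulsen simplex;
\item the set $F$ of accumulation points of $(e_n)$ is a proper face of $P$, and is a Poulsen simplex.
\end{enumerate}
Then $K$ is affinely homeomorphic to $\bK$.
\end{prop}

\begin{proof}
By Fact~\ref{f:LOS}, we may identify the pairs $(P,F)$ and $(\bP,\bP_0)$. Fix a metric $d$ on $K$. By compactness, $d(e_n,F)\to0$. As $F$ has no isolated points, each of its points is an accumulation point of both $(e_n)$ and $(f_n)$.

We match the two sequences by von Neumann's back-and-forth argument. At an odd step $j$, match the first unused $e_n$ with an unused $f_m$ such that $d(e_n,f_m)<d(e_n,F)+1/j$. At an even step $j$, match the first unused $f_m$ with an unused $e_n$ at distance less than $1/j$. After renumbering the pairs $(e_n,t_n)$, we have $d(e_n,f_n)\to0$.

For $x$ written as in (i), let $\psi(x)=(1-\sum_nt_n(x))q+\sum_nt_n(x)f_n$. For every continuous affine function $h$ on $K$,
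\[
h(\psi(x))=h(x)+\sum_nt_n(x)\bigl(h(f_n)-h(e_n)\bigr).
\]
The series converges uniformly, since $\sum_nt_n\le1$ and $h(f_n)-h(e_n)\to0$. This formula shows that $x\mapsto(\psi(x),(t_n(x))_n)$ is continuous, affine and injective. Its image is $\bK$.
\end{proof}

\section{Stable weak equivalence classes}

Groups are countable, and \emph{action} means a measure-preserving action on a standard probability space, possibly with atoms. A \emph{finite action} is an action on a finite set with the uniform measure. We write $s$ for the Bernoulli shift on $[0,1]^\Gamma$ and $ta\oplus(1-t)b$ for a weighted disjoint union. If $a_i$ is an action of $\Lambda_i$, then $a_1\boxtimes a_2$ is the coordinatewise action of $\Lambda_1\times\Lambda_2$.

Let $\cP$ be the simplex of invariant measures on $(2^\N)^\Gamma$. For an action $a$, let $W(a)\subseteq\cP$ be the closure of the set of factors of $a$, and let $\SW(a)$ be its closed convex hull. Weak containment $a\prec b$ means that $W(a)\subseteq W(b)$. By definition, $\cS(\Gamma)$ is the collection of the sets $\SW(a)$, with the Vietoris topology and Minkowski convex combinations.

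We work with support functions. A \emph{test} is a triple $\tau=(k,S,f)$, where $k\ge1$, $S\subseteq\Gamma$ is finite, and $f\colon[k]^S\to\R$. Its value on an action $a$ on $(X,\mu)$ is
\[
a(\tau)=\sup_{\alpha}\int f_\alpha\,d\mu,\qquad f_\alpha(x)=f\bigl((\alpha(gx))_{g\in S}\bigr),
\]
where $\alpha$ ranges over the measurable colorings $X\to[k]$. These numbers are the maxima over $\SW(a)$ of the integrals of locally constant functions. Hence $\SW(a)\mapsto[a]=(a(\tau))_\tau$ is a continuous affine injection of the compact set $\cS(\Gamma)$ into a product of lines. We identify $\cS(\Gamma)$ with its image and call $[a]$ the \emph{class} of $a$. Restriction to a subgroup is then a coordinate projection.

\begin{fact}\label{f:known}\
\begin{enumerate}
\item\label{i:simplex} $\cS(\Gamma)$ is a metrizable simplex, whose extreme points are the classes of ergodic actions. If $a$ is ergodic, then $\SW(a)$ is a closed face of $\cP$ \cite{BT}.
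\item\label{i:irs} Taking the law of the stabilizer of a random point defines a continuous affine surjection $\theta\colon\cS(\Gamma)\to\IRS(\Gamma)$ \cite{AE,T,AGV}.
\item\label{i:two} If $\Gamma$ contains $\FF_2$, then it has free ergodic actions with distinct classes \cite{BT}.
\item\label{i:T} If $\Gamma$ has property (T), then $\cS(\Gamma)$ is Bauer \cite{BT}.
\item\label{i:compact} The collection of the sets $W(a)$ is compact in the Vietoris topology \cite{AE,BT}.
\item\label{i:AW} If $a$ is free, then $a\times s\prec a$ \cite{AW,T}.
\item\label{i:coind} Every action of an amenable group is weakly contained in $s$. Weak containment is preserved by countable products, by $\boxtimes$, and by co-induction (see \cite{K}).
\end{enumerate}
\end{fact}

In particular, $\Sfr(\Gamma)=\theta^{-1}(\delta_{\{1\}})$ is a closed face. The first part of the next lemma is a special case of \L o\'s's theorem for direct integrals in affine logic \cite{BIT}.

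\begin{lemma}\label{l:basic}\
\begin{enumerate}
\item\label{i:integral} If $(a_z)_z$ is the disintegration of $a$ over a $\sigma$-algebra of invariant sets, then $[a]=\int[a_z]\,dz$. In particular, multiplying by a trivial action does not change the class.
\item\label{i:uniform} If $a$ and $b$ act on the same space and $\tau=(k,S,f)$, then
\[
|a(\tau)-b(\tau)|\le2\|f\|_\infty\sum_{g\in S}\mu\{x:g^ax\ne g^bx\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the inequality $a(\tau)\le\int a_z(\tau)\,dz$ is clear. For the converse, enumerate the colorings whose color classes belong to a fixed countable generating algebra. They suffice to compute every $a_z(\tau)$, which is therefore measurable in $z$. Now use, on the fiber over $z$, the first of them that is optimal up to $\eps$. For (ii), use the same coloring for both actions.
\end{proof}

Let $E$ be a countable $\Gamma$-set and let $b$ be an action of $\Gamma$ on $Y$. We denote by $b^E$ the action on $Y^E$, with the product measure, given by $(g\omega)(e)=g\,\omega(g^{-1}e)$.

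\begin{lemma}\label{l:absorb}
Suppose that all stabilizers of points of $E$ are amenable. If $a$ is free, then $a\times b^E\times s$ is weakly equivalent to $a$.
\end{lemma}

\begin{proof}
For an orbit $\Gamma/C\subseteq E$, the action $b^{\Gamma/C}$ is co-induced from the restriction of $b$ to $C$. That restriction is weakly contained in the Bernoulli shift of $C$, whose co-induction is $s$. Thus $b^E\times s\prec s^\N\cong s$, and $a\prec a\times b^E\times s\prec a\times s\prec a$.
\end{proof}

\begin{lemma}\label{l:sharp}
Let $a$ and $b$ be ergodic actions with $\SW(b)\not\subseteq\SW(a)$, and let $\eps>0$. Then there is a test $\tau=(k,S,f)$ with $0\le f\le1$ such that $a(\tau)<\eps$ and $b(\tau)>1-\eps$.
\end{lemma}

\begin{proof}
Choose a factor $\beta\in\cP\setminus\SW(a)$ of $b$. It is ergodic, so an invariant measure that is not singular to $\beta$ dominates a positive multiple of $\beta$. Since $\SW(a)$ is a face, all its elements are singular to $\beta$. By the minimax theorem,
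\[
\sup_f\min_{\nu\in\SW(a)}\bigl(\beta(f)-\nu(f)\bigr)=\min_{\nu\in\SW(a)}\sup_f\bigl(\beta(f)-\nu(f)\bigr)=1,
\]
where $f$ ranges over the locally constant functions with values in $[0,1]$. Any $f$ for which the minimum exceeds $1-\eps$ gives the required test.
\end{proof}

\part{Free actions}

\section{Groups acting on trees}

We make an action ergodic by cutting a tree at a sparse random set of edges and placing an independent sample of the action on each cluster, as in H\"aggstr\"om's divide and color model \cite{H}. The point is to show that the class hardly changes. For this we use the bijection between edges and non-root vertices familiar from the work of Julg and Valette \cite{JV}.

\begin{prop}\label{p:tree}
Let $\Gamma$ act on a tree with unbounded orbits and amenable edge stabilizers, and let $v_0$ be a vertex. Let $a$ be a free action and let $0<p<1$. Then there are actions $a_p$ and $\tilde a_p$ on a common space such that:
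\begin{enumerate}
\item $a_p$ is free and ergodic;
\item $\tilde a_p$ is weakly equivalent to $a$;
\item the two actions of any $g\in\Gamma$ agree outside a set of measure at most $p\,d(v_0,gv_0)$.
\end{enumerate}
\end{prop}

\begin{proof}
Passing to the convex hull of an orbit, we may assume that the tree is countable. Let $E$ be its set of unoriented edges, and let $a$ act on $(X,\mu)$.

Mark each edge independently with probability $p$, and denote the marking by $\xi\in\{0,1\}^E$. A \emph{cluster} is a component of the forest obtained by deleting the marked edges. Let $I(\xi)$ be the disjoint union of the set of clusters and the set of unmarked edges. Given $\xi$, sample $y\in X^{I(\xi)}$ with independent coordinates of law $\mu$. The group acts on the pairs $(\xi,y)$, preserving their law, by shifting $\xi$ and setting $(gy)(gi)=g\,y(i)$. We let $a_p$ be the product of this action with $s$. It is free.

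Define $\Theta(\xi,y)=(x,\xi,\omega)\in X\times\{0,1\}^E\times X^E$ as follows. The point $x$ is the label of the cluster of $v_0$. If $e$ is unmarked, then $\omega(e)=y(e)$. If $e$ is marked, then $\omega(e)$ is the label of the cluster containing the endpoint of $e$ farther from $v_0$. Every cluster not containing $v_0$ arises in this way from exactly one marked edge. So, for fixed $\xi$, the map $\Theta$ only renames independent coordinates, and it is an isomorphism onto the product probability space.

Let $b$ be the action on $\{0,1\}\times X$ that is trivial on the first coordinate and is $a$ on the second. We define $\tilde a_p$ by pulling back $a\times b^E\times s$ through $\Theta\times\mathrm{id}$. Then (ii) holds by Lemma~\ref{l:absorb}.

Suppose that no edge of the geodesic from $v_0$ to $g^{-1}v_0$ is marked. Then these two vertices lie in the same cluster, and on the same side of every marked edge. It follows that $\Theta(g(\xi,y))=g\Theta(\xi,y)$. This proves (iii).

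It remains to prove ergodicity. Choose $g_n$ with $d(v_0,g_nv_0)\to\infty$. Let $\varphi$ be a bounded function that depends only on finitely many coordinates of $s$ and on the data visible in a finite subtree $D$: its markings, the labels of its unmarked edges, and the labels of the clusters meeting it. Such functions are dense in $L^2$.

For large $n$, the functions $\varphi$ and $\varphi\circ g_n$ use disjoint sets of coordinates of $s$, and $D$ and $g_n^{-1}D$ are at distance $\ell_n\to\infty$. Condition on the event that the path between these subtrees contains a marked edge. Then the two functions are independent, and each keeps its original law. The event has probability $1-(1-p)^{\ell_n}$, so
\[
\int\varphi\cdot(\varphi\circ g_n)\longrightarrow\Bigl(\int\varphi\Bigr)^2.
\]
By density, this holds for all real $\varphi\in L^2$. Hence invariant functions are constant.
\end{proof}

\begin{theorem}\label{th:tree}
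If a non-amenable group $\Gamma$ acts on a tree with unbounded orbits and amenable edge stabilizers, then $\Gamma$ contains $\FF_2$ and $\Sfr(\Gamma)$ is the Poulsen simplex.
\end{theorem}

\begin{proof}
If $\Gamma$ does not contain $\FF_2$, then a subgroup of index at most $2$ fixes an end of the tree \cite{PV}. The kernel of the associated Busemann homomorphism to $\Z$ is an increasing union of subgroups of edge stabilizers. This would make $\Gamma$ amenable.

Thus $\Sfr(\Gamma)$ is not a point, by Fact~\ref{f:known}\ref{i:two}. By Proposition~\ref{p:tree} and Lemma~\ref{l:basic}\ref{i:uniform}, for every free action $a$, the extreme points $[a_p]$ tend to $[a]$ as $p\to0$.
\end{proof}

Amenability of the edge stabilizers is essential to our use of Lemma~\ref{l:absorb}, and the following case remains open.

\begin{question}\label{q:3mfd}
Is $\Sfr(\Gamma)$ Poulsen when $\Gamma$ is the fundamental group of a closed hyperbolic $3$-manifold?
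\end{question}

\section{Direct products}

Let $\Gamma=\Lambda_1\times\Lambda_2$, and let $\tau_i=(k_i,S_i,f_i)$ be a test for $\Lambda_i$. We define a test $\tau_1\otimes\tau_2$ for $\Gamma$, with colors $[k_1]\times[k_2]$ and window $S_1\cup S_2$, by assigning to a coloring $(\alpha_1,\alpha_2)$ the function $(f_1)_{\alpha_1}(f_2)_{\alpha_2}$.

\begin{lemma}\label{l:quadratic}
Suppose that $f_1,f_2\ge0$. If $[a]$ is a limit of extreme points of $\cS(\Gamma)$, then
\[
a(\tau_1\otimes\tau_2)\ge a(\tau_1)\,a(\tau_2).
\]
\end{lemma}

\begin{proof}
The condition is closed, so we may assume that $a$ is ergodic. Fix colorings $\alpha_i$ and put $\varphi_i=(f_i)_{\alpha_i}$. Let $h_i\in\Lambda_i$. Since the factors commute, the coloring $(\alpha_1\circ h_2,\alpha_2\circ h_1)$ shows that
\[
a(\tau_1\otimes\tau_2)\ge\int(\varphi_1\circ h_2)(\varphi_2\circ h_1)=\int(\varphi_1\circ h_2h_1^{-1})\,\varphi_2.
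\]
Here $h_2h_1^{-1}$ is an arbitrary element of $\Gamma$. The vector of least norm in the closed convex hull of the $\Gamma$-orbit of $\varphi_1$ in $L^2$ is invariant, so it is the constant $\int\varphi_1$. Therefore $a(\tau_1\otimes\tau_2)\ge\int\varphi_1\int\varphi_2$. Now take the supremum over $\alpha_1$ and $\alpha_2$.
\end{proof}

\begin{theorem}\label{th:product}
If $\Lambda_1$ and $\Lambda_2$ contain $\FF_2$, then $\Sfr(\Lambda_1\times\Lambda_2)$ is not Poulsen. If, in addition, $\Lambda_1$ satisfies the hypothesis of Theorem~\ref{th:tree}, then it is not Bauer either.
\end{theorem}

\begin{proof}
Choose free ergodic actions $a_i,b_i$ of $\Lambda_i$ with $\SW(b_i)\not\subseteq\SW(a_i)$, and let $\tau_i$ be given by Lemma~\ref{l:sharp} with $\eps=1/10$. Consider the free action
\[
c=\half(b_1\boxtimes a_2)\oplus\half(a_1\boxtimes b_2).
\]
Then $c(\tau_i)\ge9/20$ for $i=1,2$. The value of $\tau_1\otimes\tau_2$ is at most $a_2(\tau_2)$ on the first summand and at most $a_1(\tau_1)$ on the second. Thus
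\[
c(\tau_1\otimes\tau_2)\le\tfrac1{10}<\bigl(\tfrac9{20}\bigr)^2,
\]
and $[c]$ is not a limit of extreme points.

For the second assertion, apply Proposition~\ref{p:tree} to $a=\half a_1\oplus\half b_1$. The actions $a_p\boxtimes a_2$ are free and ergodic, and $[\tilde a_p\boxtimes a_2]=[a\boxtimes a_2]$. By Lemma~\ref{l:basic}, as $p\to0$,
\[
[a_p\boxtimes a_2]\longrightarrow\half[a_1\boxtimes a_2]+\half[b_1\boxtimes a_2].
\]
The two classes on the right have different restrictions to $\Lambda_1$, so the limit is not extreme.
\end{proof}

\begin{example}
Let $\Gamma$ be built from copies of $\Z$ by finitely many free and direct products. Write $\Gamma=\Z^k\times\Lambda_1\times\dots\times\Lambda_m$, where each $\Lambda_i$ is a non-trivial free product. Then $\Sfr(\Gamma)$ is a point if $m=0$, is Poulsen if $m=1$, and is neither Bauer nor Poulsen if $m\ge2$.
\end{example}

\section{Bauer simplices without property (T)}

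\begin{theorem}\label{th:bauer}
If $\Lambda$ has property (T), then $\cS(\Lambda\times\Z)$ is a Bauer simplex, and hence so is $\Sfr(\Lambda\times\Z)$.
\end{theorem}

\begin{proof}
Let $a_n$ be ergodic actions with $[a_n]\to c$, and let $T$ be the generator of $\Z$. It acts ergodically on the $\sigma$-algebra of $\Lambda$-invariant sets of $a_n$. This algebra therefore either has $m_n$ atoms that are permuted cyclically, or is atomless, in which case we put $m_n=\infty$. Passing to a subsequence, we have two cases.

Suppose first that $m_n=m<\infty$ for all $n$. Let $Q\subseteq\cP$ consist of the invariant measures of the form $\frac1m\sum_{j<m}T^j\nu$, where $\nu$ is $\Lambda$-invariant and $\Lambda$-ergodic. All members of $Q$ are ergodic. The ergodic measures of a Kazhdan group acting on a compact metrizable space form a closed set \cite{GW}, so $Q$ is closed, and $W(a_n)\subseteq Q$. By Fact~\ref{f:known}\ref{i:compact}, we may assume that $W(a_n)\to W(a)$ for some action $a$. Then $c=[a]$ and $W(a)\subseteq Q$, so $a$ is ergodic.

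Suppose now that $m_n\to\infty$. The class in $\cS(\Lambda)$ of a $\Lambda$-ergodic component of $a_n$ is a $T$-invariant function of the component. It is therefore almost surely equal to a single extreme point $\beta_n$. By Lemma~\ref{l:basic}\ref{i:integral}, the action of $\Lambda$ on any non-null $\Lambda$-invariant set has class $\beta_n$. In particular, $\beta_n$ converges to the restriction of $c$. By Fact~\ref{f:known}\ref{i:T}, this restriction is the class of an ergodic action $b$ of $\Lambda$.

Fix a test $\tau$ and an integer $m$. A coloring of $Y\times\Z/m\Z$ is an $m$-tuple of colorings of $Y$. Hence there is a test $\tau_m$ for $\Lambda$ such that $(b'\boxtimes\Z/m\Z)(\tau)=b'(\tau_m)$ for every action $b'$ of $\Lambda$.

For large $n$, Rokhlin's lemma gives a $\Lambda$-invariant set $Y$ such that $Y,TY,\dots,T^{m-1}Y$ are disjoint and have total measure at least $1-1/m$. Redefine $T$ to be $T^{1-m}$ on the last level and the identity outside the tower. The new transformation commutes with $\Lambda$ and differs from $T$ on a set of measure at most $2/m$. Lemma~\ref{l:basic} gives
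\[
|a_n(\tau)-\beta_n(\tau_m)|\le C_\tau/m,
\]
where $C_\tau$ depends only on $\tau$. If $r$ is an irrational rotation, the same argument gives $|(b\boxtimes r)(\tau)-b(\tau_m)|\le C_\tau/m$. Letting $n$ and then $m$ tend to infinity, we see that $c$ is the class of the ergodic action $b\boxtimes r$.
\end{proof}

\part{The whole simplex}

\section{Limits of finite actions}

Let $\Gamma$ be finitely generated. Enumerate its finite transitive actions up to isomorphism, and let $(e_n)$ be their classes. For an action $a$, let $t_n(a)$ be the measure of the union of the orbits of the $n$th type. Subgroups of finite index are isolated in the space of subgroups of $\Gamma$. By Fact~\ref{f:known}\ref{i:irs}, each $t_n$ is thus a continuous affine function on $\cS(\Gamma)$, which factors through $\theta$.

\begin{prop}\label{p:never}
If $\Gamma$ is finitely generated, then $\cS(\Gamma)$ is not Poulsen. If $\Gamma$ is a free product of infinitely many non-trivial groups, then $\cS(\Gamma)$ is Poulsen.
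\end{prop}

\begin{proof}
For the trivial group the simplex is a point. For other finitely generated groups, the measure of the set of fixed points is a continuous function that takes the value $\half$, but only the values $0$ and $1$ at extreme points.

For an infinite free product, the simplex is not a point, by Fact~\ref{f:known}\ref{i:irs}. Represent a given class by an action on an atomless space. Finitely many tests involve only finitely many free factors. The remaining factors generate an infinite group, and we can replace its action by an ergodic one without changing the values of these tests.
\end{proof}

For the rest of the section, $\Gamma$ is a non-abelian free group of finite rank or a surface group, with its standard presentation. We put
\[
P=\bigcap_nt_n^{-1}(0),\qquad L=\overline{\mathrm{co}}\,\{e_n:n\in\N\}.
\]
Thus $P$ is the closed face of classes of \emph{aperiodic} actions, those with almost all orbits infinite, and $L$ is the closure of the set of classes of finite actions.

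We need two deep results. The first is trivial for free groups.

\begin{fact}[Flexible stability \cite{LLM}]\label{f:LLM}
Let the generators of $\Gamma$ act by permutations on finite sets $A_j$, so that the defining relation holds outside $o(|A_j|)$ points. Then one obtains actions of $\Gamma$ by adding $o(|A_j|)$ points and changing the permutations at $o(|A_j|)$ points.
\end{fact}

\begin{fact}[\cite{BCLV,BCV}]\label{f:AL}
For some $m\ge2$, there is an invariant random subgroup of $\FF_m$ that is not a limit of invariant random subgroups of finite actions.
\end{fact}

\begin{lemma}\label{l:face}
The set $L$ is a face of $\cS(\Gamma)$.
\end{lemma}

\begin{proof}
Let $c=ta\oplus(1-t)b$ with $0<t<1$, and let $G_j$ be finite actions with $[G_j]\to[c]$. Fix tests $\tau_1,\dots,\tau_l$ and $\eps>0$. Choose a coloring of $c$, with $k$ colors say, that records the summand to which a point belongs and, for each $i$, a coloring that is optimal for $\tau_i$ up to $\eps$ on each summand. Let $S$ be a finite set containing $1$, the generators, and the windows of the $\tau_i$. Let $\pi$ be the law on $[k]^S$ of the patterns of this coloring.

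Let $Q_j$ be the convex hull of the pattern laws of the $k$-colorings of $G_j$. Its support function is $f\mapsto G_j(k,S,f)$. These functions are uniformly Lipschitz and converge pointwise to $c(k,S,f)\ge\pi(f)$, so they converge uniformly on bounded sets. It follows that the distance from $\pi$ to $Q_j$ tends to $0$. Replacing $G_j$ by a disjoint union of copies of itself, which does not change its class, we obtain colorings of $G_j$ whose pattern laws tend to $\pi$.

The label of the summand divides $G_j$ into two sets, of proportions tending to $t$ and $1-t$, with $o(|G_j|)$ edges between them. Change the generators at $o(|G_j|)$ points so that they preserve both sets, and apply Fact~\ref{f:LLM} to each. This gives finite actions $A_j$ and $B_j$. The colorings they inherit show that
\[
\liminf_jA_j(\tau_i)\ge a(\tau_i)-\eps,\qquad\liminf_jB_j(\tau_i)\ge b(\tau_i)-\eps.
\]
On the other hand, by Lemma~\ref{l:basic},
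\[
tA_j(\tau_i)+(1-t)B_j(\tau_i)=G_j(\tau_i)+o(1)\longrightarrow ta(\tau_i)+(1-t)b(\tau_i).
\]
Therefore $\limsup_j|A_j(\tau_i)-a(\tau_i)|\le\eps/t$ for all $i$. As the tests and $\eps$ were arbitrary, $[a]\in L$. The same holds for $b$.
\end{proof}

\begin{lemma}\label{l:proper}
The set $\theta(L)$ is a proper face of $\IRS(\Gamma)$. In particular, $L\ne\cS(\Gamma)$.
\end{lemma}

\begin{proof}
Suppose that $[a]\in L$ and $\theta[a]=t\eta+(1-t)\eta'$ with $t>0$. The density $h=t\,d\eta/d\theta[a]$ is invariant under conjugation and takes values in $[0,1]$. The set
\[
\{(x,u)\in X\times[0,1]:u<h(\operatorname{Stab}x)\}
\]
is invariant for the product of $a$ with the trivial action, and the stabilizers in it have law $\eta$. By Lemma~\ref{l:face}, $\eta\in\theta(L)$. So $\theta(L)$ is a face.

Let $b$ be an action of $\FF_m$ whose stabilizers have the law given by Fact~\ref{f:AL}. Since $\Gamma$ maps onto $\FF_2$, some subgroup $\Lambda\le\Gamma$ of finite index maps onto $\FF_m$. Choosing a section, we view $\FF_m$ as a retract of $\Lambda$. Extend $b$ to $\Lambda$ through the retraction, and let $a$ be the induced action of $\Gamma$. Then $b$ is a direct summand of the restriction of $a$ to $\FF_m$.

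Suppose that $\theta[a]\in\theta(L)$. The map $H\mapsto H\cap\FF_m$ is continuous, so the invariant random subgroup of this restriction is also a limit of those of finite actions. By the first paragraph, applied to $\FF_m$, the same is true for $b$. This is a contradiction.
\end{proof}

The identification of $\cS(\Gamma)$ now reduces to three approximation statements.

\begin{prop}\label{p:criterion}
Suppose that:
\begin{enumerate}[label=(\Alph*)]
\item\label{A} the classes of ergodic aperiodic actions are dense in $P$;
\item\label{B} every point of $P\cap L$ is an accumulation point of $(e_n)$;
\item\label{C} the distance from $e_n$ to the set of classes of ergodic actions in $P\cap L$ tends to $0$.
\end{enumerate}
Then $\cS(\Gamma)$ is affinely homeomorphic to $\bK$.
\end{prop}

\begin{proof}
We verify the hypotheses of Proposition~\ref{p:recognition}. The first follows from Lemma~\ref{l:basic}\ref{i:integral}. Every accumulation point of $(e_n)$ lies in $P\cap L$, so $F=P\cap L$ by \ref{B}. This is a closed face by Lemma~\ref{l:face}. It is different from $P$, since otherwise we would have $L=\cS(\Gamma)$.

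Take two epimorphisms $\Gamma\to\Z$ with distinct kernels. The resulting actions on $\Z/m\Z$ accumulate at classes with distinct images under $\theta$. Hence $F$ is not a point. By \ref{A} and \ref{C}, both $P$ and $F$ are Poulsen.
\end{proof}

When proving \ref{B}, we will use the following observation. There are only finitely many transitive actions of each size. So if $G_j$ are finite actions whose classes converge to a point of $P$, then
\begin{equation}\label{eq:large}
\frac{|\{x\in G_j:|\Gamma x|\le m\}|}{|G_j|}\longrightarrow0\quad\text{for every }m.
\end{equation}

\section{Free groups}

For free groups, a standard modification of a first return map suffices. Let $g_1$ be the first free generator of $\FF_r$.

\begin{lemma}\label{l:glue}
Let $a$ be an action of $\FF_r$, and let $B$ be a set that meets almost every orbit and carries an ergodic measure-preserving transformation. Then $a$ can be made ergodic by changing only the action of $g_1$, and only on $B$.
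\end{lemma}

\begin{proof}
Let $R$ be the first return map of $g_1$ to $B$, and let $R'$ be an ergodic transformation of $B$. Let $U$ be $R^{-1}R'$ on $B$ and the identity elsewhere, and replace $g_1$ by $g_1U$. The new first return map is $R'$.

Let $Y$ be invariant for the new action. Up to taking the complement, $Y\cap B$ is null. Then $Y$ is $U$-invariant, so it is invariant for $a$. Since $B$ meets almost every orbit, $Y$ is null.
\end{proof}

\begin{theorem}\label{th:free}
For $2\le r<\infty$, the simplex $\cS(\FF_r)$ is affinely homeomorphic to $\bK$.
\end{theorem}

\begin{proof}
We check the conditions of Proposition~\ref{p:criterion}, using Lemma~\ref{l:basic}\ref{i:uniform} throughout.

\ref{A} An aperiodic action lives on an atomless space. By the marker lemma, it has sets of arbitrarily small measure meeting almost every orbit. Lemma~\ref{l:glue} produces ergodic actions arbitrarily close to it. They are aperiodic, because the space is atomless.

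\ref{B} Let $G_j$ be finite actions whose classes converge to a point of $P$, and let $B_j$ contain one point from each orbit. By \eqref{eq:large}, $|B_j|/|G_j|\to0$. Lemma~\ref{l:glue}, applied with a cyclic permutation of $B_j$, gives transitive actions with the same limit and with sizes tending to infinity.

\ref{C} Let $V$ be a finite transitive action and let $v\in V$. For a measure-preserving transformation $R$ of $[0,1]$, modify the product of $V$ with the trivial action on $[0,1]$ by setting $g_1(v,u)=(g_1v,Ru)$. Call the result $V_R$. The modification affects a set of measure $1/|V|$.

If $R$ is ergodic, then $V_R$ is ergodic by the proof of Lemma~\ref{l:glue}, and it is aperiodic. By Rokhlin's lemma, $R$ is a uniform limit of periodic transformations $R_m$. All orbits of $V_{R_m}$ are finite, so $[V_{R_m}]\in L$. Hence $[V_R]\in P\cap L$.
\end{proof}

Bowen \cite{Bo} proved that the invariant random subgroups of infinite index of a free group form a Poulsen simplex. We obtain the type of the whole simplex.

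\begin{cor}
For $2\le r<\infty$, the simplex $\IRS(\FF_r)$ is affinely homeomorphic to $\bK$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{p:recognition} to the points $\theta(e_n)$. Since the functions $t_n$ factor through $\theta$, the two relevant sets are $\theta(P)$ and $\theta(F)=\theta(P)\cap\theta(L)$. The second is a proper face of the first by Lemma~\ref{l:proper}, and we saw that it is not a point. Ergodic actions have ergodic invariant random subgroups, so both sets have dense extreme points.
\end{proof}

\section{Surface groups}

Let $\Gamma=\pi_1(\Sigma,o)$, where $\Sigma=\Gamma\backslash\HH$ is a closed orientable hyperbolic surface and $o$ lies on no closed geodesic. A single generator can no longer be modified at will. Instead, we cut and reglue covers of $\Sigma$.

An action on $X$ is the monodromy of the covering $\Gamma\backslash(\HH\times X)\to\Sigma$, in which $X$ is regarded as discrete. We call its components \emph{leaves}. They correspond to the orbits, and the leaf of $x$ is $\operatorname{Stab}(x)\backslash\HH$.

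Let $c$ be a parametrized closed geodesic in $\Sigma$, not necessarily simple or primitive. Using a path from $o$, identify the fiber over its starting point with $X$.

\begin{defn}
A \emph{port over $c$} is a non-null measurable set $Y\subseteq X$ such that the lifts of $c$ starting at the points of $Y$ are closed, embedded, and pairwise disjoint.
\end{defn}

Let $U$ be a measure-preserving transformation of a port $Y$. To \emph{twist by $U$} is to cut the covering along these lifts and to glue the left side of the lift at $y$ to the right side of the lift at $Uy$, respecting the parametrization. The result is again a covering of $\Sigma$ with fiber $X$.

The new monodromy along a loop is obtained by inserting a conjugate of $U^{\pm1}$ at each crossing with $c$. In particular, it preserves the measure. Representing the generators by fixed geodesic loops at $o$, we see that each is changed on a set of measure at most
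\begin{equation}\label{eq:cost}
C_\Sigma\operatorname{length}(c)\,\mu(Y),
\end{equation}
for a constant $C_\Sigma$. Finitely many ports can be twisted at once, provided that all their lifts are disjoint.

\begin{lemma}\label{l:port}
An aperiodic action with almost surely non-trivial stabilizers has, over some closed geodesic, ports of every sufficiently small measure.
\end{lemma}

\begin{proof}
Almost every leaf contains a closed geodesic. The lengths of these belong to the discrete length spectrum of $\Sigma$, so there is a shortest one. It is embedded, because $\Gamma$ has no parabolic elements and a proper subloop would give a shorter one.

There are countably many closed geodesics in $\Sigma$. Hence, for some $c$, the set $Y_0$ of points whose lift is closed and embedded is non-null. Join two points of $Y_0$ if their lifts meet. This is a Borel graph of bounded degree, so it has a non-null independent set. Every non-null subset of that set is a port, and the measure is atomless.
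\end{proof}

\begin{lemma}\label{l:hub}
For any closed geodesics $c_0,\dots,c_k$ in $\Sigma$, there is a connected finite cover in which they have disjoint embedded closed lifts whose union has connected complement.
\end{lemma}

\begin{proof}
Let $w_i\in\Gamma$ represent $c_i$. Choose disjoint half-planes $D_i^\pm$, bounded by perpendiculars to the axis of $w_i$, such that $w_i$ maps the exterior of $D_i^-$ onto $D_i^+$. Some half-plane $Q_i$ contains $D_i^\pm$ and the axis. The group $\Gamma$ can move any half-plane into any other. So, after conjugating the $w_i$, we may assume that the $Q_i$ have disjoint closures in $\HH\cup\partial\HH$.

The $w_i$ then freely generate a Schottky group $H$, for which the complement of all the $D_i^\pm$ is a fundamental domain. Their axes project to disjoint embedded closed lifts of the $c_i$ in $H\backslash\HH$.

By Scott's theorem \cite{S}, any compact subset of $H\backslash\HH$ embeds in $\Gamma_1\backslash\HH$ for some finite index subgroup $\Gamma_1\supseteq H$. Apply this to the union of the lifts. Moreover, every finitely generated subgroup of $\Gamma$ is a retract of a subgroup of finite index \cite{S,LR}. Let $\Gamma_2$ be such a subgroup for $H$. In the cover corresponding to $\Gamma_1\cap\Gamma_2$, the lifts are disjoint and embedded, and the retraction shows that their homology classes are linearly independent. Hence their union does not separate.
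\end{proof}

We call such a cover a \emph{hub} for $c_0,\dots,c_k$. Free actions have no ports, so we first approximate them by actions that do.

\begin{lemma}\label{l:nonfree}
The class of a free action is a limit of classes of aperiodic actions with almost surely non-trivial stabilizers.
\end{lemma}

\begin{proof}
Cutting along a non-separating simple closed curve $\gamma$, write $\Gamma=\langle A,t\mid t\gamma t^{-1}=\gamma'\rangle$, with $A$ non-abelian and free. Choose a homomorphism $\chi\colon\Gamma\to\Z$ with $\chi(\gamma)=1$.

By Lemma~\ref{l:absorb}, we may multiply the given action by the shift on $\{0,1\}^{\Gamma/\langle\gamma\rangle}$, with independent coordinates of mean $p$, without changing its class. Call the product $a$ and its space $X$. The set $Y$ on which the coordinate at the coset $\langle\gamma\rangle$ is $1$ is $\gamma$-invariant, has measure $p$, and meets almost every orbit.

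Add a copy $Y'$ of $Y$, on which $g\in\Gamma$ acts as $(\gamma|_Y)^{\chi(g)}$, and normalize the measure. The involution $U$ exchanging $Y$ and $Y'$ commutes with $\gamma$. So replacing $t$ by $tU$ defines an action $a'$, and $[a']\to[a]$ as $p\to0$.

The points of $Y'$ have infinite $\gamma$-orbits and are fixed by $[A,A]$. It remains to see that $Y'$ meets almost every orbit of $a'$. An $a'$-invariant set disjoint from $Y'$ is also disjoint from $Y$, since $tUY=Y'$. It is therefore $U$-invariant, hence $a$-invariant, hence null.
\end{proof}

\begin{theorem}\label{th:surface}
If $\Gamma$ is a surface group, then $\cS(\Gamma)$ is affinely homeomorphic to $\bK$.
\end{theorem}

\begin{proof}
Again we check the conditions of Proposition~\ref{p:criterion}.

\ref{A} By Lemmas \ref{l:nonfree} and \ref{l:basic}\ref{i:integral}, it suffices to approximate an action $a=\bigoplus_{i=1}^k\lambda_ia_i$, where the $a_i$ are ergodic and aperiodic, with non-trivial stabilizers. Lemma~\ref{l:port} gives geodesics $c_i$ and, for every small $\delta>0$, ports $Y_i$ over $c_i$ in the $i$th summand, all of measure $\delta$ in $a$.

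Let $c_0$ be any closed geodesic, and take a hub for $c_0,\dots,c_k$. Let $V$ be its fiber, let $v_i\in V$ be the starting point of the chosen lift of $c_i$, and let $\Sigma^\circ$ be the complement of these lifts. Add to $a$ the space $V\times[0,1]$, with the trivial action on the second coordinate and with each $\{v\}\times[0,1]$ of mass $\delta$. Twist the port $\{v_0\}\times[0,1]$ by an irrational rotation $R$. For $i\ge1$, twist the port $Y_i\sqcup(\{v_i\}\times[0,1])$ by an involution exchanging its two halves. Finally, normalize the measure. By \eqref{eq:cost}, the class of the resulting action tends to $[a]$ as $\delta\to0$.

Since $a_i$ is ergodic, almost every one of its leaves contains a lift coming from $Y_i$. These lifts form a locally finite family, so every piece into which they cut the leaf is adjacent to one of them. After twisting, the piece is attached to some $\Sigma^\circ\times\{u\}$. Moreover, the connected surface $\Sigma^\circ\times\{u\}$ is attached to $\Sigma^\circ\times\{Ru\}$. So $V\times[0,1]$ meets almost every new orbit, and the new orbit relation is ergodic on it. The new action is thus ergodic, and it is aperiodic because the space is atomless.

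For the other two conditions, recall that a closed hyperbolic surface of genus $h$ has a non-separating simple closed geodesic of length $O(\log h)$ \cite{BS}. Thus every finite transitive action $V$ has a one-point port $\{v\}$, over a geodesic of length $O(\log(2|V|))$, whose lift does not separate.

For a measure-preserving transformation $R$ of a probability space $Z$, let $V_R$ be obtained from $V\times Z$, with the trivial action on $Z$, by twisting $\{v\}\times Z$ by $R$. By \eqref{eq:cost}, this changes the generators on a set of measure
\begin{equation}\label{eq:short}
O\bigl(\log(2|V|)/|V|\bigr).
\end{equation}
As the lift does not separate, $V_R$ is ergodic whenever $R$ is.

\ref{C} Take an irrational rotation $R$. As in Theorem~\ref{th:free}, approximating $R$ by periodic transformations shows that $[V_R]\in P\cap L$. By \eqref{eq:short}, its distance to $[V]$ tends to $0$ as $|V|\to\infty$.

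\ref{B} Let $G_j$ be finite actions whose classes converge to a point of $P$. Replace every orbit $V$ of $G_j$ by $V_R$, where $R$ is a cycle of length $N$. By \eqref{eq:large} and \eqref{eq:short}, the change in the class tends to $0$ as $j\to\infty$, uniformly in $N$.

Now fix $j$, and take a hub for the geodesics just used, one for each orbit. It does not depend on $N$. Each $V_R$ is a connected cover containing an embedded closed lift of its geodesic. Attach it to a single copy of the hub by exchanging that lift with the corresponding lift in the hub. As in \ref{A}, the resulting finite cover is connected. The number of points added or modified in this step is independent of $N$. Taking $N=N_j$ sufficiently large, we obtain transitive finite actions, with sizes tending to infinity, whose classes have the same limit as $[G_j]$.
\end{proof}

\begin{thebibliography}{BCLV}

\bibitem[AE]{AE} M. Ab\'ert and G. Elek, \emph{The space of actions, partition metric and combinatorial rigidity}, arXiv:1108.2147.

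\bibitem[AGV]{AGV} M. Ab\'ert, Y. Glasner and B. Vir\'ag, \emph{Kesten's theorem for invariant random subgroups}, Duke Math. J. \textbf{163} (2014).

\bibitem[AW]{AW} M. Ab\'ert and B. Weiss, \emph{Bernoulli actions are weakly contained in any free action}, Ergodic Theory Dynam. Systems \textbf{33} (2013).

\bibitem[BIT]{BIT} I. Ben Yaacov, T. Ibarluc\'ia and T. Tsankov, \emph{Extremal models and direct integrals in affine logic}, arXiv:2407.13344.

\bibitem[Bo]{Bo} L. Bowen, \emph{Invariant random subgroups of the free group}, Groups Geom. Dyn. \textbf{9} (2015).

\bibitem[BCLV]{BCLV} L. Bowen, M. Chapman, A. Lubotzky and T. Vidick, \emph{The Aldous--Lyons conjecture I: Subgroup tests}, arXiv:2408.00110.

\bibitem[BCV]{BCV} L. Bowen, M. Chapman and T. Vidick, \emph{The Aldous--Lyons conjecture II: Undecidability}, arXiv:2501.00173.

\bibitem[BT]{BT} L. Bowen and R. Tucker-Drob, \emph{The space of stable weak equivalence classes of measure-preserving actions}, arXiv:1705.03528.

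\bibitem[Bu]{Bu} P. Burton, \emph{Topology and convexity in the space of actions modulo weak equivalence}, arXiv:1501.04079.

\bibitem[BS]{BS} P. Buser and P. Sarnak, \emph{On the period matrix of a Riemann surface of large genus}, Invent. Math. \textbf{117} (1994).

\bibitem[GW]{GW} E. Glasner and B. Weiss, \emph{Kazhdan's property T and the geometry of the collection of invariant measures}, Geom. Funct. Anal. \textbf{7} (1997).

\bibitem[H]{H} O. H\"aggstr\"om, \emph{Coloring percolation clusters at random}, Stochastic Process. Appl. \textbf{96} (2001).

\bibitem[JV]{JV} P. Julg and A. Valette, \emph{$K$-theoretic amenability for $\mathrm{SL}_2(\mathbf Q_p)$, and the action on the associated tree}, J. Funct. Anal. \textbf{58} (1984).

\bibitem[K]{K} A. S. Kechris, \emph{Weak containment in the space of actions of a free group}, Israel J. Math. \textbf{189} (2012).

\bibitem[LLM]{LLM} N. Lazarovich, A. Levit and Y. Minsky, \emph{Surface groups are flexibly stable}, J. Eur. Math. Soc. \textbf{27}.

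\bibitem[LOS]{LOS} J. Lindenstrauss, G. Olsen and Y. Sternfeld, \emph{The Poulsen simplex}, Ann. Inst. Fourier \textbf{28} (1978).

\bibitem[LR]{LR} D. D. Long and A. W. Reid, \emph{Subgroup separability and virtual retractions of groups}, Topology \textbf{47} (2008).

\bibitem[PV]{PV} I. Pays and A. Valette, \emph{Sous-groupes libres dans les groupes d'automorphismes d'arbres}, Enseign. Math. \textbf{37} (1991).

\bibitem[S]{S} P. Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. \textbf{17} (1978); correction, \textbf{32} (1985).

\bibitem[T]{T} R. Tucker-Drob, \emph{Weak equivalence and non-classifiability of measure preserving actions}, Ergodic Theory Dynam. Systems \textbf{35} (2015).

\end{thebibliography}

\end{document}
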